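# Short proofs of the branched polymer limit and of the absence of an area measure in supercritical Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatia, Gwynne and Sung proved that their planar map model of supercritical Liouville quantum gravity, conditioned to be finite, converges to the continuum random tree. We give a short proof from two classical results: the enumeration of pointed bipartite maps and Aldous's theorem on Galton–Watson trees. It needs only two of their six assumptions on the rings, and it gives the exact asymptotics of the probability that the map is finite. We also give a short, independent proof of their second main theorem, that there is no local covariant area measure when $Q<2$.

## 1. Introduction

### 1.1 The branched polymer limit

Fix nonnegative weights $q=(q_k)_{k\ge1}$. Give a rooted bipartite planar map the weight $\prod_f q_{k(f)}$, where $f$ runs over the inner faces and $2k(f)$ is the degree of $f$. Let $W_p(q)$ be the total weight of the maps of *half-perimeter* $p$, meaning that the outer face has degree $2p$. A *gasket* of half-perimeter $p$ is such a map, sampled proportionally to its weight. For $p=0$ it is a single point.

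Put $b_k=\binom{2k-1}{k}$. We assume that $r=1+\sum_k b_kq_kr^k$ has a positive solution, and we call the smallest one $Z$. Then
$$\mu(0)=1/Z,\qquad \mu(k)=b_kq_kZ^{k-1}\quad(k\ge1)$$
is a probability measure. We assume that $q$ is *non-generic critical of type 2*:
$$\sum_k k\mu(k)=1,\qquad \mu(k)\sim\kappa k^{-5/2}\quad\text{for some }\kappa>0. \tag{1}$$

For each $k\ge1$ fix the law of a random *ring*. This is a finite planar map with an outer face of degree $2k$ and a distinguished inner face of random degree $2J_k\ge0$. We make two assumptions.

* **(R1)** As $k\to\infty$, $J_k/k$ converges in law to a uniform element $\xi$ of $\{e^\beta,e^{-\beta}\}$, where $\beta>0$.
* **(R2)** The ring has at most $C_0(k+J_k)$ vertices, for a constant $C_0$.

The background charge $Q\in(0,2)$ corresponds to $\beta=\pi\sqrt{4-Q^2}/Q$.

The model of [BGS24, Definition 1.1], a variant of one in [AG23], is as follows. Start with a gasket $M_0$ of half-perimeter $p$. Into each inner face $f$, glue an independent ring of outer half-perimeter $k(f)$, and write $J(f)$ for its inner half-perimeter. Into that ring, glue an independent gasket of half-perimeter $J(f)$. All gluings use uniform rotations. Repeat in the inner faces of the new gaskets.

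Write $\mathbb P_p$ for the law of this construction. The resulting map is called *finite* if the construction terminates. Let $F(p)$ be the probability of this event, and let $M^{(p)}$ be the map conditioned on it, viewed as its vertex set with the graph distance. The continuum random tree (CRT) is the real tree coded by the normalized Brownian excursion.

**Theorem A.** *Assume (1), (R1) and (R2). There is $\theta\in(0,\infty)$, depending only on the fixed weights and ring laws, such that*
$$\frac{\theta}{\sqrt p}\,M^{(p)}\longrightarrow \mathrm{CRT}\qquad(p\to\infty)$$
*in law for the Gromov–Hausdorff distance. Moreover, $F(p)\sim c\sqrt p\,x_*^p$ for some $c>0$ and $x_*\in(0,1)$.*

### 1.2 Area measures

Call a random distribution on a planar domain *regular* if every point has a neighbourhood on which its law is absolutely continuous with respect to that of a Dirichlet Gaussian free field (GFF) on a larger domain.

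**Theorem B.** *Let $Q\in(0,2)$. Suppose that for each domain $U$ we have a measurable map $g\mapsto\mathfrak m_g$ from distributions on $U$ to Borel measures on $U$. Suppose that every regular $g$ satisfies:*

* *(Locality) For each fixed subdomain $O$, almost surely $\mathfrak m_g|_O=\mathfrak m_{g|_O}$.*
* *(Covariance) For each fixed $f(x)=ax+b$ with $a>0$, almost surely $\mathfrak m_{g\circ f+Q\log a}(\cdot)=\mathfrak m_g(f(\cdot))$.*

*Then either $\mathfrak m_g=0$ almost surely for every regular $g$, or, for every regular $g$, almost surely $\mathfrak m_g$ gives infinite mass to every nonempty open set.*

### 1.3 Previous work and what is new

The convergence in Theorem A is due to Bhatia, Gwynne and Sung [BGS24, Theorem 1.4]. They assume (R1), (R2) and four further conditions on the rings: non-triviality, a lower tail bound, an upper tail bound and a gluing condition. They also show that $-p^{-1}\log F(p)$ has a positive limit. Theorem B is their Theorem 1.5, where covariance is assumed under all conformal maps. To our knowledge theirs are the only previous proofs. The subsequent paper [GL24] studies the inverse of conditioning on extinction.

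Our contribution is the proofs, which use no result of [BGS24]. For Theorem A they compare as follows.

| Task | In [BGS24] | Here |
|---|---|---|
| The map can be infinite | Convergence of the perimeters to a stable multiplicative cascade, and the speed of a branching random walk | One test function (Lemma 2) |
| Finite fillings are small | Subadditivity, random walk estimates, and bounds on each generation and on the number of generations | One exponential moment (Proposition 3) |
| Passage to the CRT | Scaling limits of maps with prescribed degrees [Mar22] and of looptrees [KR20], a spinal decomposition, and tightness | A union bound and Aldous's theorem (Sections 4–5) |

The proof of Theorem B in [BGS24] rests on the coupling of the supercritical quantum disk with $\mathrm{CLE}_4$ and on the exact law of the loop lengths. Ours rests on the recurrence of a Gaussian random walk. The weaker hypotheses in both theorems and the exact asymptotics of $F$ are by-products.

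Several of our devices are known. The description of the conditioned outer gasket by modified face weights is from [BGS24]. The kernel $1/(p+k)$ of Section 3 appears in [CCM20, Theorem 2], and cosine test functions are standard for walks killed outside an interval. The decomposition at boundary pinch points is classical [BG09, CK15], and Richier [Ric18] showed that it gives a critical finite-variance tree for subcritical weights. Section 5 follows the approach to tree-like graphs of [CHK15, PSW16, Stu20].

Besides textbook analysis and probability, the proof of Theorem A quotes only the following two results.

**Enumeration** ([BDG04, MM07]; see [Bud16, Proposition 2]). Let $g_k\ge0$, and suppose $r=1+\sum_kb_kg_kr^k$ has smallest positive solution $Z_g$. Summing over maps of half-perimeter $p$,
$$\sum_{\mathfrak n}|V(\mathfrak n)|\prod_f g_{k(f)}=\binom{2p}{p}Z_g^p. \tag{2}$$

**Aldous's theorem** ([Ald93, Theorem 23], in the usual form that allows periodic offspring laws). Let $T_n$ be a Galton–Watson tree with offspring mean $1$ and variance $\sigma^2\in(0,\infty)$, conditioned to have $n$ nodes. As $n\to\infty$ through the sizes of positive probability, $\frac{\sigma}{2\sqrt n}T_n\to\mathrm{CRT}$ in law for the Gromov–Hausdorff distance.

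## 2. A formula for gaskets

For a nonnegative sequence $a=(a_k)_{k\ge1}$, write $qa=(q_ka_k)_{k\ge1}$ and define the convex function
$$G_a(x)=\mu(0)-x+\sum_{k\ge1}\mu(k)a_kx^k .$$
Let $x_a$ be its first positive zero, if there is one. Write $G$ for $G_a$ when $a\equiv1$. By (1), $G>0$ on $[0,1)$ and $G(1)=G'(1)=0$.

**Lemma 1.** *If $x_a$ exists, then for $p\ge1$,*
$$W_p(qa)=p\binom{2p}{p}Z^{p+1}\int_0^{x_a}x^{p-1}G_a(x)\,dx. \tag{3}$$
*Consequently, with the product taken over the inner faces of $M_0$,*
$$\mathbb E_p\prod_f a_{k(f)}=\frac1{I_p}\int_0^{x_a}x^{p-1}G_a(x)\,dx,\qquad I_p:=\int_0^1x^{p-1}G(x)\,dx\sim\pi\kappa p^{-5/2}. \tag{4}$$

*Proof.* We remove the factor $|V|$ from (2) by the usual integration over a vertex weight, as in [Ric18, §2.2]. Put $g=qa$ and $u(r)=r-\sum_kb_kg_kr^k$. Then $1-u(Zx)=ZG_a(x)$, so $Z_g=Zx_a$. The concave function $u$ starts at $0$ and first reaches $1$ at $Z_g$. It therefore has an increasing inverse $R:[0,1]\to[0,Z_g]$.

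For $0<s\le1$, apply (2) to the weights $s^{k-1}g_k$, whose smallest solution is $R(s)/s$. Euler's formula $|V|-1=p+\sum_f(k(f)-1)$ gives
$$\sum_{\mathfrak n}|V(\mathfrak n)|\,s^{|V(\mathfrak n)|-1}\prod_fg_{k(f)}=\binom{2p}{p}R(s)^p .$$
Integrate over $s$ and use $\int_0^1R(s)^p\,ds=\int_0^{Z_g}pr^{p-1}(1-u(r))\,dr$. This proves (3), and division by $W_p(q)$ gives the identity in (4). Finally, two integrations by parts and (1) give
$$I_p=\frac1{p(p+1)}\sum_k\frac{k(k-1)\mu(k)}{p+k}\sim\kappa p^{-5/2}\int_0^\infty\frac{dy}{\sqrt y\,(1+y)}=\pi\kappa p^{-5/2}.\qquad\square$$

## 3. Large finite maps are exponentially unlikely

For $v:\{0,1,2,\dots\}\to[0,\infty)$ with $v(0)=0$, define
$$Av(p)=\frac1{I_p}\sum_{k\ge1}\frac{\mu(k)}{p+k}\,\mathbb E\,v(J_k),\qquad p\ge1 .$$
This is the linearization of (4) at $a\equiv1$. The next lemma is the only place where (R1) is used.

**Lemma 2.** *There is a nonzero, finitely supported $v$, with $0\le v\le1$ and $v(0)=0$, such that $Av(p)>v(p)$ whenever $v(p)>0$.*

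*Proof.* Let $\psi\ge0$ be continuous and compactly supported on $\mathbb R$. Put $\varphi(x)=x^2\psi(\log x)$, $\varphi(0)=0$ and $v_N(j)=\varphi(j/N)$.

Suppose $N\to\infty$ and $p/N\to x>0$. Write the sum defining $Av_N(p)$ as an integral over $y$, with $k=\lceil py\rceil$. By (1), (4), (R1) and Fatou's lemma,
$$\liminf Av_N(p)\ \ge\ \int_0^\infty\frac{\mathbb E\,\varphi(xy\xi)}{\pi y^{5/2}(1+y)}\,dy
=\int_0^\infty\frac{\varphi(xy)}{\pi y^{5/2}}\;\mathbb E\Big[\frac{\xi^{3/2}}{1+y/\xi}\Big]dy .$$
By Cauchy–Schwarz,
$$\mathbb E\Big[\frac{\xi^{3/2}}{1+y/\xi}\Big]\ge\frac{(\mathbb E\xi)^2}{\mathbb E[\xi^{1/2}+y\xi^{-1/2}]}=\frac{\cosh^2\beta}{(1+y)\cosh(\beta/2)}\ge\frac{\cosh\beta}{1+y}.$$
Substituting $y=e^s$, we obtain
$$\liminf Av_N(p)\ \ge\ x^2\cosh\beta\int_{\mathbb R}\psi(\log x+s)K(s)\,ds,\qquad K(s)=\frac1{2\pi\cosh(s/2)}. \tag{5}$$

The function $K$ is an even probability density and $\cosh\beta>1$. So we can fix $\delta>0$ with
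$$\lambda:=\cosh\beta\int_{|s|\le\pi/\delta}\cos(\delta s)K(s)\,ds>1 .$$
Take $\psi(r)=\cos(\delta r)$ on $\Delta=[-\frac\pi{2\delta},\frac\pi{2\delta}]$, and $\psi=0$ elsewhere. If $r\in\Delta$ and $|s|\le\pi/\delta$, then $\psi(r+s)\ge\cos(\delta r+\delta s)$. Since $K$ is even, the right side of (5) is at least $\lambda\varphi(x)$ for $\log x\in\Delta$. It is also positive. Hence it is strictly larger than $\varphi(x)$ on this whole closed interval.

It follows that for large $N$ we have $Av_N(p)>v_N(p)$ whenever $\log(p/N)\in\Delta$. Otherwise a subsequence of counterexamples along which $p/N$ converges would contradict (5). Take $v=v_N/\max v_N$ for one large $N$. $\square$

A gasket of half-perimeter $p$ has $p+\sum_fk(f)$ edges. Let $S$ be the total number of edges of all the gaskets in the construction, counted before gluing. Thus
$$S=p+\sum_f\big(k(f)+J(f)\big),$$
where $f$ now runs over the inner faces of all the gaskets. The map is finite exactly when $S<\infty$. There are at most $1+S$ gaskets, and a gasket with $e$ edges has at most $e+1$ vertices. By (R2), the whole map therefore satisfies
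$$|V|\le1+(C_0+2)S. \tag{6}$$

**Proposition 3.** *There is $t>1$ such that $\mathbb E_p[t^S;\,S<\infty]\le1$ for all $p$. Moreover, the sequence $a^*_k=\mathbb E F(J_k)$ satisfies $G_{a^*}(1)<0$.*

*Proof.* Take $v$ from Lemma 2. For $\varepsilon\in(0,1)$ put $H=1-\varepsilon v$ and $a_k=\mathbb EH(J_k)$. Let $|M_0|$ be the number of edges of $M_0$, and define
$$\Phi_t(p)=\mathbb E_p\Big[t^{|M_0|}\prod_{f}H(J(f))\Big],$$
with the product over the inner faces of $M_0$. We will choose $\varepsilon$ and $t>1$ so that $\Phi_t\le H$, and then iterate.

*Choice of $\varepsilon$.* We have $G_a=G-\varepsilon P$, where $P(x)=\sum_{k\ge1}\mu(k)\,\mathbb Ev(J_k)\,x^k$. Since $Av\not\equiv0$, we have $0<P\le1$ on $(0,1]$. Hence $G_a(1)<0$ and $x_a<1$. Also $G(x_a)\le\varepsilon$, so $x_a\to1$ as $\varepsilon\to0$. By (4),
$$\Phi_1(p)\le1-\varepsilon\cdot\frac1{I_p}\int_0^{x_a}x^{p-1}P(x)\,dx .$$
The factor multiplying $\varepsilon$ is positive, and it tends to $Av(p)$ as $\varepsilon\to0$. As $v$ has finite support, we can fix $\varepsilon$ so that
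$$\Phi_1(p)<H(p)\qquad\text{for all }p\ge1. \tag{7}$$

*Choice of $t$.* Choose $x_0\in(0,1)$ with $G_a(x_0)<0$. By continuity there is $t_0\in(1,1/x_0)$ such that $\tilde a_k=t_0^ka_k$ still satisfies $G_{\tilde a}(x_0)<0$. Then $x_{\tilde a}<x_0$, and $G_{\tilde a}\le1$ on $[0,x_0]$ by convexity. For $1\le t\le t_0$, (4) gives
$$\Phi_t(p)\le t_0^p\,\mathbb E_p\prod_f\tilde a_{k(f)}\le(t_0x_0)^p/I_p .$$
This bound is finite and tends to $0$, while $H(p)=1$ for large $p$. So $\Phi_t(p)\le H(p)$ for all large $p$, uniformly in $t\le t_0$. For the finitely many other $p\ge1$, the same inequality holds for $t$ close to $1$, by (7) and dominated convergence. Fix such a $t>1$.

*Iteration.* Call $M_0$ generation $0$. Let $h_n(p)$ be the expectation of $t^S$ on the event that no gasket of generation $n$ has an edge. Then $h_n(0)=1=H(0)$. For $p\ge1$ we have $h_0(p)=0$ and
$$h_{n+1}(p)=\mathbb E_p\Big[t^{|M_0|}\prod_fh_n(J(f))\Big].$$
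By induction $h_n\le H$, and monotone convergence gives $\mathbb E_p[t^S;S<\infty]\le H(p)\le1$. In particular $F\le H$, so $G_{a^*}(1)\le G_a(1)<0$. $\square$

Write $G_*=G_{a^*}$ and $x_*=x_{a^*}$. The function $G_*$ is analytic in the unit disc and convex on $[0,1]$, with $G_*(0)>0>G_*(1)$. Therefore
$$0<x_*<1,\qquad G_*'(x_*)<0. \tag{8}$$
The map is finite exactly when the construction terminates inside each face of $M_0$. So $F(p)=\mathbb E_p\prod_fa^*_{k(f)}$. By (8), the integral $\int_0^{x_*}x^{p-1}G_*(x)\,dx$ is asymptotic to $|G_*'(x_*)|\,x_*^{p+1}p^{-2}$. Lemma 1 now gives constants $c,c'>0$ with
$$F(p)\sim c\sqrt p\,x_*^p,\qquad W_p(qa^*)\sim c'p^{-3/2}z_0^{-p},\qquad\text{where } z_0=\frac1{4Zx_*}. \tag{9}$$
This proves the last assertion of Theorem A.

## 4. The conditioned map is a critical tree of small blocks

A *configuration* is a finite outcome of the construction: an outer gasket, together with all the rings, gaskets and gluings inside each of its inner faces. Give a configuration $\mathfrak c$ of half-perimeter $p$ the weight
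$$w(\mathfrak c)=W_p(q)\,\mathbb P_p(\mathfrak c).$$
This is a product over the inner faces $f$ of the outer gasket. The factor for $f$ is $q_{k(f)}$ times the probability of the filling of $f$. As rotations are uniform, it does not depend on a choice of reference corner in $f$. The configurations of half-perimeter $p$ have total weight $W_p(q)F(p)=W_p(qa^*)$, and $M^{(p)}$ is obtained by sampling one proportionally to $w$.

A *block* is a configuration whose outer gasket has all its outer corners at distinct vertices. The point and the single edge are blocks. Write $j(\mathfrak b)$ for the half-perimeter of a block $\mathfrak b$.

Cut the outer gasket of a configuration at the pinch points of its boundary. This shows that every configuration other than the point arises in exactly one way as follows. Take a block $\mathfrak b$ other than the point, which carries the root edge. At each of its $2j(\mathfrak b)$ outer corners, attach a configuration, possibly a point, by its root corner. Inner faces are unaffected, so the weights multiply. Hence the series
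$$W(z)=\sum_{p\ge0}W_p(qa^*)z^p,\qquad \widehat W(y)=\sum_{\text{blocks }\mathfrak b}w(\mathfrak b)\,y^{j(\mathfrak b)}$$
satisfy
$$W(z)=\widehat W\big(zW(z)^2\big). \tag{10}$$

By (9), $W(z_0)<\infty$. Put $y_0=z_0W(z_0)^2$. By (10), we can define a random block $B$ by
$$\mathbb P(B=\mathfrak b)=w(\mathfrak b)\,y_0^{j(\mathfrak b)}/W(z_0).$$

**Lemma 4.** *We have $\mathbb E[2j(B)]=1$. Both $j(B)$ and the number of vertices of $B$ have exponential tails.*

*Proof.* Integration by parts in (3) gives $W_p(qa^*)=-\binom{2p}pZ^{p+1}\int_0^{x_*}x^pG_*'(x)\,dx$, and this also holds for $p=0$. Summing over $p$,
$$W(z)=-Z\int_0^{x_*}\frac{G_*'(x)}{\sqrt{1-4Zzx}}\,dx,\qquad0\le z\le z_0 .$$
Set $z=z_0(1-\tau^2)$ with $0\le\tau<1$, and substitute $s=\sqrt{1-4Zzx}$. Then $W(z)$ equals
$$\omega(\tau):=-\frac{2Zx_*}{1-\tau^2}\int_\tau^1G_*'\Big(x_*\frac{1-s^2}{1-\tau^2}\Big)ds .$$
Since $x_*<1$, this formula defines an analytic function near $\tau=0$. Apart from the lower limit of integration it involves only $\tau^2$. So $\omega'(0)=2Zx_*G_*'(x_*)$, which is negative by (8).

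The function $y(\tau)=z_0(1-\tau^2)\omega(\tau)^2$ has $y(0)=y_0$ and $y'(0)=2z_0\omega(0)\omega'(0)<0$. It thus has an analytic local inverse. By (10),
$$\widehat W(y(\tau))=\omega(\tau)\qquad(0\le\tau<1),$$
so $\widehat W$ continues analytically through $y_0$. A power series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem). The radius of $\widehat W$ therefore exceeds $y_0$, which means that $j(B)$ has an exponential tail. Differentiating the last display at $\tau=0$ gives
$$1=2z_0\,\omega(0)\,\widehat W'(y_0)=\frac{2y_0\widehat W'(y_0)}{W(z_0)}=\mathbb E[2j(B)].$$

By Proposition 3 and (2), the configurations of half-perimeter $j$ with $S\ge n$ have total weight at most $W_j(q)t^{-n}\le(4Z)^jt^{-n}$. Since $W(z_0)\ge1$,
$$\mathbb P(S(B)\ge n)\le\mathbb P(j(B)>\delta n)+t^{-n}\sum_{j\le\delta n}(4Zy_0)^j .$$
For small $\delta>0$ both terms decay exponentially in $n$. Now apply (6). $\square$

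Build a Galton–Watson tree $T$ in which each node $u$ carries an independent copy $B_u$ of $B$ and has $2j(B_u)$ children. By Lemma 4 it is critical, with finite offspring variance $\sigma^2$. We have $\sigma>0$ because $B$ can be a point. Attach the root of the block of the $i$th child of $u$ to the $i$th outer corner of $B_u$, and call the resulting map $M$.

By the decomposition above, each configuration $\mathfrak c$ of half-perimeter $p$ comes from exactly one tree of blocks. That tree has $2p+1$ nodes, and its probability is
$$w(\mathfrak c)\,y_0^p/W(z_0)^{2p+1}=w(\mathfrak c)\,z_0^p/W(z_0).$$
Therefore **$M$ conditioned on $|T|=2p+1$ has the law of $M^{(p)}$**. By (9),
$$\mathbb P(|T|=2p+1)\sim c'p^{-3/2}/W(z_0). \tag{11}$$

## 5. Distances: proof of Theorem A

For a node $u$, let $|u|$ be its generation and $r_u$ the root vertex of $B_u$. Let $L(u)$ be the distance in $M$ from the root vertex to $r_u$, and put $D=\max_u\operatorname{diam}B_u$.

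The blocks are glued at single vertices along a tree, so distances add across successive blocks. For vertices $x\in B_u$ and $x'\in B_{u'}$, this gives
$$\big|d_M(x,x')-\big(L(u)+L(u')-2L(u\wedge u')\big)\big|\le4D, \tag{12}$$
where $u\wedge u'$ is the last common ancestor. Indeed, replacing $x,x'$ by $r_u,r_{u'}$ changes the distance by at most $2D$. Forcing the path to visit $r_{u\wedge u'}$ then adds at most $2D$.

Define the law of a random variable $\eta$ by
$$\mathbb E\,\phi(\eta)=\mathbb E\sum_{i=1}^{2j(B)}\phi\big(d_B(\text{root},\ i\text{th outer corner})\big).$$
By Lemma 4 this is a probability law with an exponential tail. Its mean $m$ is positive, because $B$ can be a single edge. Let $\eta_1,\eta_2,\dots$ be independent copies of $\eta$. For the unconditioned tree and $\phi\ge0$, induction on $n$ gives
$$\mathbb E\sum_{|u|=n}\phi(L(u))=\mathbb E\,\phi(\eta_1+\dots+\eta_n). \tag{13}$$

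Fix $\varepsilon>0$, and choose $\alpha>0$ so small that $\mathbb Ee^{\pm\alpha(\eta-m)}\le e^{\alpha\varepsilon}$. By Markov's inequality, for every $n$,
$$\mathbb P\big(|\eta_1+\dots+\eta_n-mn|>\varepsilon(n+\sqrt p)\big)\le2e^{-\alpha\varepsilon\sqrt p}.$$
Call a node $u$ *bad* if
$$\big|L(u)-m|u|\big|>\varepsilon(|u|+\sqrt p)\qquad\text{or}\qquad\operatorname{diam}B_u>\varepsilon\sqrt p .$$
Each generation has expected size $1$. By (13) and Lemma 4, the expected number of bad nodes in generations $0,\dots,2p$ is $O(pe^{-c_\varepsilon\sqrt p})$ for some $c_\varepsilon>0$. Dividing by (11), we see that conditionally on $|T|=2p+1$ there is no bad node, with probability tending to $1$.

Suppose there is no bad node. By (12), the correspondence $\{(x,u):x\in B_u\}$ between $(M,d_M)$ and $(T,m\,d_T)$ has distortion at most
$$4\varepsilon\operatorname{diam}T+8\varepsilon\sqrt p .$$
By Aldous's theorem, $\frac{\sigma}{2\sqrt{2p}}T$ converges to the CRT under the conditioning. In particular $\operatorname{diam}T/\sqrt p$ is tight. Since $\varepsilon$ is arbitrary, the Gromov–Hausdorff distance between $M/\sqrt p$ and $mT/\sqrt p$ tends to $0$ in probability. Theorem A follows, with
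$$\theta=\frac{\sigma}{2\sqrt2\,m}.\qquad\blacksquare$$

## 6. Proof of Theorem B

This section is independent of Sections 2–5. The idea is to zoom in on a point where the field has a logarithmic singularity of strength $Q$. The singularity cancels the term $Q\log a$ in the covariance rule. The rescaled field then returns to a bounded height infinitely often, and each return has a fixed chance of contributing a fixed amount of mass.

Let $h$ be a Dirichlet GFF on the unit disc $\mathbb D$, with covariance $\Gamma(z,w)=\log|1-\bar zw|-\log|z-w|$. Fix an open disc $V$ whose closure lies in the annulus $\mathcal A=\{1/2<|x|<3/4\}$. We use the Markov property of the GFF, the Cameron–Martin theorem, and two further standard facts (see [BP24, Chapters 1–2]).

* **(G1)** If two domains contain $\overline V$, the restrictions to $V$ of their Dirichlet GFFs have equivalent laws. This remains true after adding a constant to one of them.
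* **(G2)** If $0<\gamma<2$ and $z$ is uniform in $V$ and independent of $h$, then the law of $h+\gamma\Gamma(z,\cdot)$ is equivalent to the law of $h$.

Fact (G2) is the description of the rooted measure of Gaussian multiplicative chaos ([Kah85], [DS11, §3.3]). The density is the normalized chaos mass of $V$, which is almost surely positive. We apply it with $\gamma=Q$, and this is the only use of $Q<2$.

For a distribution $g$ on a domain containing $V$, write $X(g)=\mathfrak m_{g|_V}(V)$.

**Step 1: reduction to one disc.** It suffices to show that $X(h)=0$ almost surely or $X(h)=\infty$ almost surely. Indeed, let $g$ be regular. By (G1), its domain has a countable base of discs $f(V)$, with $f(x)=ax+b$, such that the law of $(g\circ f+Q\log a)|_V$ is absolutely continuous with respect to that of $h|_V$. By the two axioms, $\mathfrak m_g(f(V))=X(g\circ f+Q\log a)$ almost surely. The dichotomy for $X(h)$ thus passes to all these discs.

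Assume from now on that $\rho:=\mathbb P(X(h)>\varepsilon)>0$ for some $\varepsilon>0$. We must show that $X(h)=\infty$ almost surely.

**Step 2: bounded harmonic shifts.** There is a constant $C$ such that every harmonic function $\phi$ on $\mathcal A$ satisfies
$$\mathbb P\big(X(h+\phi)>\varepsilon\big)\ge\rho^2\exp\big(-C\sup\nolimits_{\mathcal A}|\phi|^2\big). \tag{14}$$
To see this, fix a smooth function $\chi$, compactly supported in $\mathcal A$ and equal to $1$ on $V$. Interior gradient estimates bound the Dirichlet energy: $\|\chi\phi\|_\nabla^2\le C\sup_{\mathcal A}|\phi|^2$. By Cameron–Martin, the density of the law of $h$ with respect to that of $h+\chi\phi$ has second moment $\exp\|\chi\phi\|_\nabla^2$. Cauchy–Schwarz now gives (14).

**Step 3: inserting the singularity.** Put $h^z=h+Q\Gamma(z,\cdot)$. By (G2), it suffices to show that for almost every $z\in V$, we have $X(h^z)=\infty$ almost surely.

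For uniform $z$, the field $h^z$ is regular by (G2). So it satisfies the locality identities for $V$ and for all rational discs in $\mathbb D$. By Fubini's theorem, these identities hold almost surely for almost every fixed $z$. Fix such a $z$.

The restriction $g$ of $h^z$ to $\mathbb D\setminus\{z\}$ is regular, by Cameron–Martin. Hence $\mathfrak m_g$ and $\mathfrak m_{h^z}$ agree on every rational disc in $\mathbb D\setminus\{z\}$, and so on all of $\mathbb D\setminus\{z\}$. In particular,
$$X(h^z)\ge\mathfrak m_g(V\setminus\{z\}). \tag{15}$$

**Step 4: zooming in.** Choose $r_0$ with $B(z,r_0)\subset V$ and let $r_n=2^{-n}r_0$. The discs $V_n=z+r_nV$ are disjoint subsets of $V\setminus\{z\}$. Let $\mathcal F_n$ be generated by $h$ outside $B(z,r_n)$. By the Markov property,
$$h(z+r_n\,\cdot)=h_n+\phi_n\quad\text{on }\mathbb D,$$
where $h_n$ is a copy of $h$ independent of $\mathcal F_n$, and $\phi_n$ is harmonic and $\mathcal F_n$-measurable. The two axioms give $\mathfrak m_g(V_n)=X(h_n+\phi_n+\psi_n)$ almost surely, where
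$$\psi_n(x)=Q\Gamma(z,z+r_nx)+Q\log r_n=Q\log|1-\bar z(z+r_nx)|-Q\log|x| .$$
The terms in $\log r_n$ have cancelled, so the $\psi_n$ are harmonic and uniformly bounded on $\mathcal A$.

By locality, the event $E_n=\{\mathfrak m_g(V_n)>\varepsilon\}$ belongs to $\mathcal F_{n+1}$ up to a null set. We show below that
$$\liminf_n\ \sup\nolimits_{\mathcal A}|\phi_n|<\infty\quad\text{almost surely}. \tag{16}$$
Together with (14), this gives $\sum_n\mathbb P(E_n\mid\mathcal F_n)=\infty$ almost surely. By Lévy's conditional Borel–Cantelli lemma, infinitely many $E_n$ occur. Then (15) gives $X(h^z)=\infty$, as required.

**Step 5: proof of (16).** The value $\phi_n(0)$ is the average of $h$ on $\partial B(z,r_n)$. So $Y_n=\phi_n(0)-\phi_0(0)$ is a centred Gaussian random walk. By recurrence, $|Y_n|\le1$ at infinitely many times $n_1<n_2<\cdots$.

Put $O_n=\sup_{\mathcal A}|\phi_n-\phi_n(0)|$. Uniformly in $n$ and in $|x|,|y|\le7/8$,
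$$\operatorname{Cov}(\phi_n(x),\phi_n(y))=\Gamma(z+r_nx,z+r_ny)-\Gamma(x,y)=-\log r_n+O(1).$$
Thus $\phi_n(x)-\phi_n(0)$ has bounded variance on $|x|=7/8$. The Poisson formula on this circle gives $\sup_n\mathbb EO_n<\infty$.

The covariance of $Y_k$ with $h(w)$ depends only on $|w-z|$. On the other hand, $\phi_n(x)-\phi_n(0)$ is the integral of $h$ against a signed measure of total mass zero on $\partial B(z,r_n)$. These jointly Gaussian families are therefore uncorrelated, so $(O_n)$ is independent of $(Y_n)$. Hence $\sup_i\mathbb EO_{n_i}<\infty$, and Fatou's lemma gives $\liminf_iO_{n_i}<\infty$ almost surely. Since $\sup_{\mathcal A}|\phi_{n_i}|\le|\phi_0(0)|+1+O_{n_i}$, this proves (16) and Theorem B. $\blacksquare$
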